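\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Subquadratic Quantum Algorithms for Orthogonal Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Orthogonal neural networks keep their weight matrices orthogonal throughout training. The pyramidal circuit of Kerenidis, Landman and Mathur achieves this in time $O(n^2)$ per sample for a layer of width $n$, the cost of an ordinary layer. The known quantum methods are faster only when the output is wanted to low precision.
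In this paper, we go below quadratic time at every inverse-polynomial precision, on a quantum computer with random access to a classical memory. For Euclidean error $\delta$, a full training step takes amortized time $\tO(n^{3/2-c}\min\{1/\delta,\sqrt n\})$, where $c>0$ is an absolute constant, and the weights stay exactly orthogonal. This is at most $\tO(n^{2-c})$. Once the weights are fixed, polynomial preprocessing lowers the feedforward pass to $\tO(n^{1+\varepsilon}\min\{1/\delta,\sqrt n\})$ for any $\varepsilon>0$. Inputs and outputs are classical, and every gate and classical operation is counted.
\end{abstract}

\section{Introduction}

An orthogonal weight matrix neither shrinks nor stretches the signals and gradients that pass through it. This has made orthogonal neural networks (OrthoNNs) a standard way to stabilize deep and recurrent models. The constraint has a price, since restoring it after a gradient step by a matrix decomposition takes $O(n^3)$ operations \cite{Li}. Kerenidis, Landman and Mathur \cite{KLM} removed this price. They write the matrix as a pyramid of $n(n-1)/2$ planar rotations and obtain all the angle gradients in time $O(n^2)$.

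Their pyramid is also a quantum circuit of depth $O(n)$, which estimates every output entry within $\mu$ in time $\tO(n/\mu^2)$. A typical entry of a unit vector has size $1/\sqrt n$, however, and reaching Euclidean error $\delta$ in this way takes time $\tO(n^2/\delta^2)$. Quantum random access memory (QRAM) lowers this to $\tO(n^{3/2}/\delta)$ for a fixed matrix \cite{KP,ACGN,CGW}. That speedup disappears at $\delta=1/\sqrt n$.

In this work, we give a training method whose feedforward pass, backward pass and weight update are all polynomially faster than $n^2$, with a running time that grows only polylogarithmically in $1/\delta$. Orthogonality remains exact.

The main idea is that a product at any precision can be assembled from a few products at relative precision about $1/\sqrt n$. We scale the weights to integers and reduce them modulo small primes. Modulo a prime, every matrix is the sum of two uniformly random matrices, and these have spectral norm only about $\sqrt n$. If a circuit applies them with their spectral norm as its normalization, then $\tO(n^{3/2})$ runs reveal the integer products exactly. We obtain such circuits by adapting a recent unitary synthesis algorithm \cite{OAI}. They are expensive to prepare, so during training we keep the weights as a short product of well-conditioned factors that seldom need to be prepared again.

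Table \ref{table:times} lists the results, which are stated as Theorems \ref{thm:exact}, \ref{thm:forward} and \ref{thm:training}. They are asymptotic. They require QRAM and error-free gates, which the pyramid does not, and the constant $c$ that our proof gives is extremely small.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
Algorithm & Feedforward pass & Backward pass and update\\ \hline
This work, during training & $\tO(n^{3/2-c}\min\{1/\delta,\sqrt n\})$ & $\tO(n^{3/2-c}\min\{1/\delta,\sqrt n\})$\\ \hline
This work, fixed weights & $\tO(n^{1+\varepsilon}\min\{1/\delta,\sqrt n\})$ & --\\ \hline
QRAM and tomography \cite{KP,ACGN,CGW} & $\tO(n^{3/2}/\delta)$ & --\\ \hline
Quantum pyramid \cite{KLM} & $\tO(n^2/\delta^2)$ & $O(n^2)$\\ \hline
Classical OrthoNNs \cite{KLM,Mhammedi,Jing,Kiani} & $O(n^2)$ & $O(n^2)$\\ \hline
\end{tabular}
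\caption{Time per sample for one $n\times n$ layer, with Euclidean error $\delta$ on unit inputs. Our update time is amortized, and the second row assumes polynomial preprocessing. The quantum pyramid is charged only its depth for each run.}
\label{table:times}
\end{table}

\subsection{Related Work}

Householder and Givens parametrizations reach quadratic time per sample \cite{Mhammedi,Jing}, and later work improved their parallel time \cite{Mathiasen,CWY}. One can also update the matrix itself in quadratic time, because the gradient of one sample has rank one \cite{WenYin,Kiani}. We use the Cayley update of Wen and Yin \cite{WenYin}. All these methods need a dense matrix-vector product for each sample. For such online products \cite{HKNS}, the published classical data structures that we know save only subpolynomial factors, even in the Boolean case \cite{LW}.

The standard quantum data structure \cite{KP} applies a matrix divided by its Frobenius norm, which is $\sqrt n$ for an orthogonal layer. With the tomography of \cite{ACGN,CGW}, this gives the third row of Table \ref{table:times}. Our readout follows the refinement strategy of \cite{CGW}. Allcock et al.\ \cite{AHKZ} train unconstrained networks by storing the history of the updates, at a cost per step that grows polynomially with the length of that history and with $1/\delta$. If the matrix can only be queried entry by entry, an exact product needs $\Omega(n^2)$ quantum queries, since it determines the parity of all entries of a Boolean matrix \cite{Beals}.

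Unitary synthesis has advanced quickly since Rosenthal's $\tO(\sqrt n)$ bound in dimension $n$ \cite{Rosenthal}. Every $n\times n$ unitary now has an exact circuit of depth $O(\log n)$ \cite{NSY,YZZ}, but each run uses $\Omega(n^2)$ gates in general. We borrow from those papers the idea of correcting a circuit by encoding its residual. An OpenAI preprint \cite{OAI} approximates every unitary with polylogarithmically many gates and oracle calls. It bounds the oracle's table only quasi-polynomially in $n$ and does not claim to compute it efficiently. Section \ref{sec:circuit} adapts that construction to blocks, so that the tables can be computed in polynomial time. The feedback matrix, the two encoders and the use of Fourier characters to erase an index all come from \cite{OAI}.

To summarize, the published methods are either essentially quadratic or limited to low precision. Section \ref{sec:circuit} prepares our tool, and Sections \ref{sec:forward} and \ref{sec:back} contain the results.

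\section{A programmable quantum circuit for dense layers}\label{sec:circuit}

In this section, we build a circuit with $O(N^\varepsilon)$ gates that applies any $N\times N$ \emph{contraction}, meaning a matrix of spectral norm at most $1$.

Our machine is a classical computer that controls one- and two-qubit gates and whose memory can be read in superposition. Time is the total number of gates, memory reads and classical operations, including writes. The notation $\tO$ hides factors polynomial in the bit length of the input numbers and in the logarithms of the dimension, the number of training steps, the inverse error and the inverse failure probability. Norms are Euclidean or spectral unless marked. Two standard quantum subroutines are recalled in Section \ref{app:quantum}.

\subsection{The Table Gate}\label{sec:rules}

A \emph{table gate} is an operation $\sum_\lambda\ket\lambda\bra\lambda\otimes u_\lambda$, where $\lambda$ is the value of an address register and the angles of the one-qubit gate $u_\lambda$ are stored in memory. We apply it by reading the angles, performing controlled rotations and unreading the angles. Our addresses and angles have logarithmic length, so this takes time $\tO(1)$.

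A \emph{layout} is a sequence of fixed gates and table gates whose tables are left open. Some qubits are set to $\ket0$ at the input and some are projected onto $\ket0$ at the output. The \emph{size} of the layout is the number of these qubits plus the number of gates. Once the tables are filled, the resulting map between the remaining input and output qubits is a contraction, and we say that the circuit \emph{encodes} it. We use four standard rules \cite{GSLW}.
\begin{enumerate}[a)]
\item If one layout encodes each of the matrices $Y_\lambda$, then a layout of the same size encodes $\bigoplus_\lambda Y_\lambda$. Indeed, we add $\lambda$ to every address.
\item A product is encoded by concatenating circuits with separate ancillas. The sizes add.
\item If $G$ is a contraction of constant dimensions, then $G\otimes I$ is encoded in constant size, through a unitary that has $G$ as a corner.
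\item If $Y$ is encoded in size $g$, then $3Y-4YY^*Y$ is encoded in size $c_0g$, with $c_0$ an absolute constant. The circuit is $-\mathcal U(2\Pi_{\rm in}-I)\,\mathcal U^*(2\Pi_{\rm out}-I)\,\mathcal U$, where $\mathcal U$ encodes $Y$ and $\Pi_{\rm in},\Pi_{\rm out}$ project onto its zero qubits.
\end{enumerate}

We also need to break up tall matrices. Let $X$ be a $2^hb\times b$ contraction with $h\ge2$, and write its upper and lower halves in polar form as $Y_0H_0$ and $Y_1H_1$. Here $Y_0,Y_1$ are isometries and $H_0,H_1$ are $b\times b$. Then
\[
X=(Y_0\oplus Y_1)\begin{pmatrix}H_0\\H_1\end{pmatrix}.
\]
The last factor has the same Gram matrix as $X$, so it is a contraction. Repeating this on $Y_0$ and $Y_1$ proves the following.

\begin{lemma}\label{lem:tall}
For $h\ge1$, a $2^hb\times b$ contraction is a product of $h$ direct sums of $2b\times b$ contractions, with $2^h-1$ summands in total.
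\end{lemma}

\subsection{Removing a Fraction of the Blocks}\label{sec:remove}

Let $A$ be a contraction on $\C^m\otimes\C^b$, seen as an $m\times m$ array of blocks. Fix $1\le k<m$ and put $\beta=k/m$. We will express $A$ through contractions with $m-k$ blocks per side, with an error of order $\beta^{3/2}$.

Each singular value of $A$ is within $1/q$ of an average of $q$ signs. With $q=\lceil2\beta^{-3/2}\rceil$, it follows that $A$ is within $\beta^{3/2}/2$ of an average of $q$ unitaries. We treat one such unitary $V$, and write its blocks in polar form as $V_{ij}=U_{ij}H_{ij}$ with $U_{ij}$ unitary.

Choose a uniformly random list $j_1,\dots,j_k$ of distinct input blocks and, independently, such a list $i_1,\dots,i_k$ of output blocks. Let $P$ and $Q$ project onto these two sets of blocks. Let $z_1,\dots,z_k$ be independent uniform $M$-th roots of unity, with $M\ge3$ fixed below. Define
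\[
Z=\sum_{t=1}^kz_t\ket{j_t}\bra{i_t}\otimes U_{i_tj_t}^*,
\]
so that $ZZ^*=P$ and $Z^*Z=Q$. We split $V=V_0+B+C+D$, where
\[
V_0=Q^\perp VP^\perp,\qquad B=Q^\perp VP,\qquad C=QVP^\perp,\qquad D=QVP.
\]
Now feed the chosen outputs back into the chosen inputs through $\rho Z$, with $\rho=1-\sqrt\beta$. The remaining blocks see the matrix
\[
F=V_0+\rho BZ(I-\rho DZ)^{-1}C=V_0+\sum_{r\ge1}\rho^rBZ(DZ)^{r-1}C.
\]
For $v$ in the range of $P^\perp$ and $w=(I-\rho DZ)^{-1}Cv$, we have $V(v+\rho Zw)=Fv+w$. Hence $\norm v^2+\rho^2\norm w^2=\norm{Fv}^2+\norm w^2$, and $F$ is a contraction.

We claim that $V$ is close to $\E[R^*FE]$, where
\[
E=P^\perp+C^*Z^*,\qquad R=Q^\perp+BZ.
\]
Multiplying $Z$ by a common $M$-th root of unity does not change its distribution. Averaging over that root keeps only the terms of $R^*FE$ in which the numbers of factors $Z$ and $Z^*$ agree modulo $M$. Those with $r\ge M$ have total norm at most $4\rho^M/(1-\rho)$, and we choose $M$ to make this at most $\beta^{3/2}/2$. Put $G_1=ZDD^*Z^*$ and $G_2=Z^*D^*DZ$. Since $CC^*=Q-DD^*$ and $B^*B=P-D^*D$, the other four terms sum to
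\[
V'=V_0+\rho B(P-G_1)+\rho(Q-G_2)C+\rho^2(Q-G_2)D(P-G_1).
\]
Therefore
\begin{equation}\label{eq:difference}
V-V'=(1-\rho)(B+C)+D+\rho BG_1+\rho G_2C-\rho^2(Q-G_2)D(P-G_1).
\end{equation}

The projectors $P$ and $Q$ are independent with mean $\beta I$. Thus $\E B=\E C=\beta(1-\beta)V$ and $\E D=\beta^2V$. For unit vectors $u,v$, we also get
\begin{equation}\label{eq:moments1}
\E\norm{Qu}^2=\beta,\qquad\E\norm{B^*u}^2\le\beta,\qquad\E\norm{Cv}^2\le\beta,\qquad\E\norm{Dv}^2=\beta^2.
\end{equation}
We need two more bounds:
\begin{equation}\label{eq:moments2}
\E\norm{D^*Z^*v}^2\le2\beta^2,\qquad\E\norm{DZu}^2\le2\beta^2.
\end{equation}
For the first, let $v_j$ be block $j$ of $v$. Then
\[
D^*Z^*v=\sum_t\bar z_t\,PV^*\big(\ket{i_t}\otimes U_{i_tj_t}v_{j_t}\big),
\]
and the independent phases cancel the cross terms in the expected squared norm. Condition on $(i_t,j_t)=(i,j)$. The vector $V^*(\ket i\otimes U_{ij}v_j)$ has norm $\norm{v_j}$, and its block $j$ equals $H_{ij}v_j$. Every other block survives $P$ with probability $(k-1)/(m-1)\le\beta$. So term $t$ contributes at most $\beta\norm{v_j}^2+\norm{H_{ij}v_j}^2$. As $\sum_iH_{ij}^2=I$, the average over $i$ and $j$ is at most $(\beta+1/m)/m\le2\beta/m$. Summing over $t$ gives the bound. The second bound follows in the same way from $\norm{V_{ij}U_{ij}^*u_i}=\norm{V_{ij}^*u_i}$ and $\sum_jV_{ij}V_{ij}^*=I$.

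Since $0\preceq G_2\preceq Q$, the last three terms of Eq.~\eqref{eq:difference} satisfy
\begin{align*}
|u^*BG_1v|&\le\norm{B^*u}\,\norm{D^*Z^*v},\\
|u^*G_2Cv|&\le\norm{DZu}\,\norm{Cv},\\
|u^*(Q-G_2)D(P-G_1)v|&\le\norm{Qu}\,\big(\norm{Dv}+\norm{D^*Z^*v}\big).
\end{align*}
The Cauchy--Schwarz inequality with Eqs.~\eqref{eq:moments1} and \eqref{eq:moments2} now gives
\[
\norm{\E[V-V']}\le\big(2+1+\sqrt2+\sqrt2+(1+\sqrt2)\big)\beta^{3/2}<8.5\,\beta^{3/2}.
\]

Let $\nu$ record the choice of $V$ and of the two lists, and let $\lambda=(\nu,z)$ range over a set $\Lambda$. This set depends only on $m$ and $k$. Define $\mathcal Ev=|\Lambda|^{-1/2}\sum_\lambda\ket\lambda\otimes E_\lambda v$, and define $\mathcal R$ from the $R_\lambda$ in the same way. Adding the three errors, we have
\begin{equation}\label{eq:step}
\Big\lVert A-\mathcal R^*\Big(\bigoplus_\lambda F_\lambda\Big)\mathcal E\Big\rVert\le9.5\,\beta^{3/2}.
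\end{equation}

It remains to factor $\mathcal E$. First prepare the uniform superposition of the $\nu$. Next, given $\nu$ and the input block $j$, apply the $mb\times b$ contraction
\[
X_{\nu,j}=\begin{cases}P^\perp V^*(\ket{i_t}\otimes U_{i_tj_t})&\text{if }j=j_t,\\ \ket j\otimes I_b&\text{if $j$ is not in the list.}\end{cases}
\]
This creates a new block index $j'$ next to the old index $j$, which must be erased. Let $\ket{\chi_0}$ be the uniform superposition of the $z$, and let $\ket{\chi_t}$ have amplitudes $M^{-k/2}\bar z_t$. These $k+1$ states are orthonormal. For $j'$ not in the list, map
\[
\ket\nu\ket{j_t}\ket{j'}\mapsto\ket\nu\ket{\chi_t}\ket{j'},\qquad
\ket\nu\ket{j'}\ket{j'}\mapsto\ket\nu\ket{\chi_0}\ket{j'},
\]
and map all other basis states to zero. The nonzero images are orthonormal, so this is a contraction. The three maps compose to $\mathcal E$. The same steps factor $\mathcal R$, with the lists exchanged, the phases conjugated, and $Q^\perp V(\ket{j_t}\otimes U_{i_tj_t}^*)$ as the tall matrix. After numbering the remaining blocks in order, we obtain the following.

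\begin{lemma}\label{lem:step}
Every contraction $A$ on $\C^m\otimes\C^b$ satisfies Eq.~\eqref{eq:step} with contractions $F_\lambda$ on $\C^{m-k}\otimes\C^b$. Each of $\mathcal E$ and $\mathcal R$ has the form $(G\otimes I_b)\,X\,(G'\otimes I_b)$. Here $X$ is a direct sum of $mb\times b$ contractions, and $G,G'$ are contractions that depend only on $m$ and $k$.
\end{lemma}

\subsection{The Recursive Circuit}\label{sec:recursive}

Fix a large constant $\ell$, and put $L=2^\ell$ and $\xi_0=1/(40\ell^5)$. For each power of two $N$, we construct a layout $\mathcal C_N$ that encodes any $N\times N$ contraction within $\xi_0$. Call its size $g(N)$. For $N\le L^2$, a universal circuit on a constant number of qubits suffices. For larger $N$ there are two stages.

\paragraph{A coarse circuit.}
Take any contraction of order $2N$ and cut it into $m=L^2$ blocks per side, of order $b=2N/L^2$. Apply Lemma \ref{lem:step} with $k=\lceil m/\ell^3\rceil$. Then apply it to every $F_\lambda$ with the new value of $m$, and continue until $m\le L/2$. For large $\ell$, each round has $\ell^{-3}\le\beta\le2\ell^{-3}$, so there are at most $\ell^3\ln(2L)+1\le\ell^4$ rounds. All factors are contractions, so the errors of the rounds add. Their sum is at most
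\[
\ell^4\cdot10\,(2\ell^{-3})^{3/2}\le29/\sqrt\ell\le1/8.
\]

We pad the tall matrices to $L^2b\times b$ and apply Lemma \ref{lem:tall}. The result is a product of constantly many factors of the form $G\otimes I$ and at most $4\ell\cdot\ell^4+1\le5\ell^5$ direct sums. Every summand is a contraction that fits in a corner of a matrix of order $Lb/2=N/L$. By rule a), one copy of $\mathcal C_{N/L}$ encodes each direct sum within $\xi_0$. We thus have a single layout, of size $5\ell^5g(N/L)+O_\ell(1)$, that encodes any contraction of order $2N$ within $1/4$.

\paragraph{Restoring the accuracy.}
Given an $N\times N$ contraction $A$, let $U$ be a unitary of order $2N$ with $A$ as a corner. Put $A_0=U$. Let $Y_t$ be the matrix that the coarse circuit actually encodes when programmed for $A_t$, and put $A_{t+1}=2(A_t-Y_t)$. Every $A_t$ is a contraction, and
\[
Y:=\sum_{t<h}2^{-t-1}Y_t=\tfrac12U-2^{-h-1}A_h.
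\]
We have $Y=(w^*\otimes I)(\bigoplus_tY_t)(w\otimes I)$ for the vector $w$ with entries $2^{-(t+1)/2}$, so encoding $Y$ takes only one copy of the coarse circuit. The map of rule d) sends $U/2$ to $U$ and is $15$-Lipschitz on contractions. Applying it and taking the corner encodes $A$ within $15\cdot2^{-h-1}$. This is at most $\xi_0$ for a constant $h$.

\medskip
The size satisfies $g(N)\le5c_0\ell^5g(N/L)+O_\ell(1)$. Choosing $\ell$ with $5c_0\ell^5\le2^{\varepsilon\ell}$ gives $g(N)=O(N^\varepsilon)$. Each level of the recursion adds $O_\ell(1)$ address bits, so the addresses have length $O(\log N)$ and the tables have polynomial size.

The classical procedure returns both the tables and the matrix that they encode. It makes $O_\ell(1)$ recursive calls of order $N/L$ and otherwise does linear algebra in polynomial time. Its total time is therefore polynomial. Rounding is treated in Section \ref{app:precision}. To reach an arbitrary error $\xi$, we take $h=O(\log(1/\xi))$ at the outermost level only.

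\begin{lemma}\label{lem:encode}
For every $\varepsilon>0$ there is $\alpha(\varepsilon)\ge2$ with the following property. For every power of two $N$ and every error $\xi>0$, one layout of size $\tO(N^\varepsilon)$ encodes any $N\times N$ contraction within $\xi$. Its tables can be computed classically in time $\tO(N^{\alpha(\varepsilon)})$.
\end{lemma}

\section{The Feedforward Pass}\label{sec:forward}

Loading a unit vector $x$ and applying the circuit of Lemma \ref{lem:encode} places $Ax$ in the amplitudes of a quantum state. In this section, we turn those amplitudes into a classical vector, first approximately and then exactly.

\subsection{Reading the classical output}

Let $y\in\R^N$ with $\norm y\le1$, and let $0<\mu<1$. Suppose that a circuit running in time $\tau$ encodes a column vector within $\mu/100$ of $y$. We keep an estimate $\tilde y$ with $\norm{\tilde y-y}_\infty\le d$, starting from $\tilde y=0$ and $d=1$. As long as $d>\mu$, we halve $d$ as follows.

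Let $\mathbf 1$ be the all-ones vector, and define two vectors of $\R^{2N}$,
\[
v=(2d\mathbf1-\tilde y,\;d\mathbf1),\qquad w=(y,0)+v.
\]
The first $N$ entries of $w$ lie in $[d,3d]$, so their signs are known. The other entries equal $d$ and serve as a reference. We have $\norm v\le1+\norm w\le1+4d\sqrt N$.

We build a loader for $v/\norm v$ in time $\tO(N)$. A control qubit with amplitudes proportional to $(1,\sqrt{\norm v})$ selects between the given circuit and this loader, and is then projected back onto the same state. This encodes $w'/(1+\norm v)$, where $\norm{w'-w}\le d/50$. The projection succeeds with amplitude $\Omega(\min\{1,d\sqrt N\})$. Amplitude amplification therefore samples an index $i$ with probability proportional to $|w_i'|^2$, using $O(1+1/(d\sqrt N))$ runs in expectation.

Every index has probability $\Omega(1/N)$. By the Chernoff bound, $\tO(N)$ samples give frequencies $f_i$ that are all within a factor $1\pm1/100$ of these probabilities. Then $\hat w_i=d\sqrt{f_i/f_{N+1}}$ has relative error below $1/10$ as an estimate of $w_i$. The new estimate $\hat w_i-v_i$ is thus within $3d/10$ of $y_i$, and within $d/2$ after rounding. The round costs $\tO(\tau(N+\sqrt N/d))$, and there are logarithmically many rounds.

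\begin{lemma}\label{lem:read}
Under these assumptions, every entry of $y$ can be estimated within $\mu$, with high probability, in total time $\tO(\tau(N+\sqrt N/\mu))$.
\end{lemma}

\subsection{Exact products from residues}\label{sec:exact}

The cost in Lemma \ref{lem:read} grows as $1/\mu$. We now show that $\mu$ never has to be much smaller than $1/N$.

Let $M$ be an $N\times N$ integer matrix and $x$ an integer vector, with entries of absolute value below $2^B$. The entries of $Mx$ have absolute value below $N4^B$. By Chebyshev's estimate, the odd primes up to some bound $O(B+\log N)$ have product greater than $2N4^B$. By the Chinese remainder theorem, it suffices to find $Mx$ modulo each of these primes $p$.

Reducing $M$ modulo $p$ is not enough, because the result may have norm of order $pN$. We use the random splitting of Blum, Luby and Rubinfeld \cite{BLR} to make the norm small. Represent residues by integers in $(-p/2,p/2)$. Draw $M'$ with independent uniform residues, and let $M''$ be the residue of $M-M'$. Then $M''$ has the same distribution as $M'$, whatever $M$ is.

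For fixed unit vectors $u,v$, Hoeffding's inequality gives $\Pr[u^TM'v>2p\sqrt N]\le e^{-8N}$. The unit sphere has a $1/4$-net with at most $9^N$ points, and $\norm{M'}$ is at most twice the maximum of $u^TM'v$ over this net. Hence
\[
\norm{M'},\ \norm{M''}\le4p\sqrt N
\]
except with probability $2\cdot81^Ne^{-8N}<1/10$. We test this condition and redraw if it fails. The preprocessing ends by applying Lemma \ref{lem:encode} to $M'/(4p\sqrt N)$ and $M''/(4p\sqrt N)$.

When $x$ arrives, let $x'$ be its residue, so that $\norm{x'}\le p\sqrt N$. If $x'=0$, the answer modulo $p$ is zero. Otherwise we load $x'/\norm{x'}$ and apply Lemma \ref{lem:read} with
\[
y=\frac{M'x'}{4p\sqrt N\,\norm{x'}},\qquad\mu=\frac1{12p^2N}.
\]
This gives every entry of $M'x'$ within $1/3$. These entries are integers, so rounding recovers them. The time is $\tO(p^2N^{3/2+\varepsilon})$, and $p=\tO(1)$. We do the same for $M''$ and use $Mx\equiv M'x'+M''x'\pmod p$. Padding handles dimensions that are not powers of two.

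\begin{theorem}\label{thm:exact}
For every $\varepsilon>0$, an $N\times N$ matrix $M$ of $B$-bit integers can be preprocessed classically in expected time $\tO(N^{\alpha(\varepsilon)})$ so that the following holds. For any vector $x$ of $B$-bit integers, a quantum algorithm outputs $Mx$ exactly, with high probability, in time $\tO(N^{3/2+\varepsilon})$.
\end{theorem}

Now consider a layer with weight matrix $W$. If $\delta\ge1/\sqrt n$, we apply Lemmas \ref{lem:encode} and \ref{lem:read} directly, with $\mu=\delta/\sqrt n$. If $\delta<1/\sqrt n$, we round $W$ and $x$ to $O(\log(n/\delta))$ binary places, scale them to integers and apply Theorem \ref{thm:exact}.

\begin{theorem}\label{thm:forward}
Fix $\varepsilon>0$, and let $0<\delta<1$. A real $n\times n$ matrix $W$ with $\norm W\le1$ can be preprocessed classically in expected time polynomial in $n$ and $\log(1/\delta)$ so that the following holds. For any unit vector $x$, a quantum algorithm outputs, with high probability, a classical vector within $\delta$ of $Wx$ in time
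\[
\tO\big(n^{1+\varepsilon}\min\{1/\delta,\sqrt n\}\big).
\]
\end{theorem}

\subsection{Layers with smaller tables}

The preprocessing of Theorem \ref{thm:forward} is too slow for weights that change. We therefore use Lemma \ref{lem:encode} only on pieces of order about $s$, with $\varepsilon=1/4$ and $\alpha=\alpha(1/4)$. Let $A$ be a real $n_1\times n_2$ contraction, where $s,n_1,n_2$ are powers of two and $2s\le n_1,n_2\le n$.

For high precision, we round $A$ and cut it into $s\times s$ blocks. Theorem \ref{thm:exact} multiplies each block in time $\tO(s^{7/4})$, and we add the results classically. The total is $\tO(n^2s^{-1/4})$.

For low precision, we cut $A$ into $n_2/s$ groups of columns $A_j$, each an $n_1\times s$ contraction. By Lemma \ref{lem:tall}, $\bigoplus_jA_j$ is a product of $O(\log n)$ direct sums of $2s\times s$ contractions, with fewer than $n_1n_2/s^2$ summands in total. Lemma \ref{lem:encode} and rule a) encode this product in size $\tO(s^{1/4})$, to any required accuracy. Projecting $j$ onto the uniform superposition then encodes $\sqrt{s/n_2}\,A$. We apply Lemma \ref{lem:read} with $\mu=\delta\sqrt{s/(n_1n_2)}$. This gives each entry of $Ax$ within $\delta/\sqrt{n_1}$, in time
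\[
\tO\Big(s^{1/4}\Big(n_1+\frac{n_1\sqrt{n_2}}{\delta\sqrt s}\Big)\Big)=\tO\big(n^{3/2}s^{-1/4}/\delta\big).
\]
Rescaling extends both methods to matrices and vectors of constant norm.

\begin{lemma}\label{lem:small}
With these dimensions and $\norm A=O(1)$, preprocessing in time $\tO(n_1n_2s^\alpha)$ suffices to compute $Ax$ within $\delta$, for any $\norm x=O(1)$ and with high probability, in time $\tO(n^{3/2}s^{-1/4}\min\{1/\delta,\sqrt n\})$.
\end{lemma}

\section{Backpropagation}\label{sec:back}

\subsection{The Gradient Step on the Orthogonal Group}

Consider a layer that maps $a$ to $\sigma(z)$, where $z=y+b$ and $y=Wa$. Let $\Delta$ be the gradient of the cost with respect to $z$. Backpropagation passes $W^T\Delta$ to the previous layer, and the gradient with respect to $W$ is $G=\Delta a^T$. Its projection onto the tangent space of the orthogonal group is
\[
\tfrac12(G-WG^TW)=\tfrac12(\Delta y^T-y\Delta^T)W.
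\]
With learning rate $\eta$, the Cayley step \cite{WenYin} along the negative of this direction is
\begin{equation}\label{eq:update}
W\gets(I+K)^{-1}(I-K)W,\qquad K=gy^T-yg^T,
\end{equation}
where $g=\eta\Delta/4$. We use this step in place of a step on the angles of the pyramid, since writing down all the angles already takes quadratic time.

For any real $g$ and $y$, the matrix $K$ is skew-symmetric, so the factor in Eq.~\eqref{eq:update} is orthogonal. An error in $y$ can therefore change the direction of the step, but cannot affect orthogonality. The change is small. The factor equals $2(I+K)^{-1}-I$ and $\norm{(I+K)^{-1}}\le1$, so an error $\delta\norm a$ in $y$ moves the new matrix by at most $\eta\delta\norm\Delta\norm a$.

A training step thus needs, in each layer, one product with $W$, one with $W^T$ and one update. The bias and the nonlinearity take $O(n)$ further classical operations.

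\subsection{OrthoNN Training: Delayed Updates of the Weight Matrix}

We now support these three operations. The weight matrix $W$ is defined as the exact product of the initial orthogonal matrix and all the Cayley factors so far. We store an approximation to it with $B$ binary places. Pad $n$ to a power of two. Let $s$ be the largest power of two with $s^\alpha\le n^{0.4}$, and put
\[
c=\frac1{10\alpha},\qquad\text{so that}\quad s^{1/4}=\Theta(n^c)\quad\text{and}\quad n^{1.4}\le n^{3/2-c}.
\]

We keep a dense matrix $W_{\rm base}$, which is refreshed every $n$ updates. Following the logarithmic method of Bentley and Saxe \cite{BS}, we split the later updates into at most $\log_2n$ consecutive runs whose lengths are distinct powers of two. The product of a run of length $k/2$ is stored in the low-rank form of \cite{BVL},
\begin{equation}\label{eq:factor}
I+XY^T,\qquad X,Y\in\R^{n\times k},\qquad\norm X\le4,\quad\norm Y\le2.
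\end{equation}
We keep the tables of Lemma \ref{lem:small} for $W_{\rm base}$, for every $X$ and $Y$, and for their transposes. Factors with $k<2s$ need no tables, since they can be applied classically in time $\tO(ns)$.

An update creates a run of length one. We take for $Y$ an orthonormal basis of a plane containing $g$ and $y$, and put $X=-2(I+K)^{-1}KY$. The Cayley factor acts only in this plane, so this takes time $\tO(n)$.

Two runs of equal length are merged through the identity
\[
(I+X_2Y_2^T)(I+X_1Y_1^T)=I+XY^T,\qquad X=[X_1,\ X_2],\quad Y=[Y_1,\ Y_2+Y_1(X_1^TY_2)].
\]
Here $\norm X^2\le32$ and $\norm Y=O(1)$. Repeated merging could make these norms polynomially large, which would cancel the speedup at low precision. We prevent this by putting
\[
H=\big(Y^TY+\tfrac14I\big)^{1/2}
\]
and replacing $(X,Y)$ by $(XH,YH^{-1})$. The product $XY^T$ is unchanged, and $\norm{YH^{-1}}\le1$. As shown below, $I+XY^T$ is within $1/2$ of an orthogonal matrix. Hence
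\[
\norm{XH}^2=\norm{XY^TYX^T+\tfrac14XX^T}\le(5/2)^2+8<15.
\]
The bounds of Eq.~\eqref{eq:factor} are restored, with room for rounding.

The spectrum of $H^2$ lies between two positive constants. Binomial series therefore give $H$ and $H^{-1}$ to $B$ bits with $O(B)$ products of $k\times k$ matrices. Such a product takes $O(k^{2.38})$ operations \cite{CW}. A merge that produces $k$ columns thus costs $\tO(nk^{1.38})$, and its new tables cost $\tO(nks^\alpha)$. It occurs at most once every $k/2$ updates. Summing over the $O(\log n)$ values of $k$, the cost per update is
\[
\tO(n^{1.38}+ns^\alpha)=\tO(n^{1.4}).
\]
At every $n$-th update, we instead multiply all the runs into $W_{\rm base}$ and rebuild its tables. This takes time $\tO(n^{2.4})$, as does the initialization.

Rounding errors accumulate slowly. If two matrices are within $e_1$ and $e_2$ of orthogonal matrices, their product is within $(1+e_1)(1+e_2)-1$ of the product of those. Over $T$ updates, we create or multiply factors $O(T)$ times, each with a new error of at most $n^{O(1)}2^{-B}$. By induction, every product of consecutive stored factors is within $(1+n^{O(1)}2^{-B})^{O(T)}-1$ of its exact value. For a suitable $B=O(\log(nT/\delta))$, this is at most $\delta/2$.

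To compute $Wx$, we apply $W_{\rm base}$ and then each map $x\mapsto x+X(Y^Tx)$, from the oldest run to the newest. For $W^Tx$, we apply the transposes in the reverse order. Either way, there are $O(\log n)$ calls to Lemma \ref{lem:small}. Each partial product has norm at most $2$, so an error $\delta/(C\log n)$ per call, with $C$ a large constant, gives a total error of at most $\delta$. The guarantee of each call holds for every input once the tables are built. A union bound therefore covers adaptively chosen inputs.

\begin{theorem}\label{thm:training}
There is an absolute constant $c>0$ with the following property. Start from any $n\times n$ orthogonal matrix $W$, and let $0<\delta<1$. Consider any adaptively chosen sequence of $T$ operations, each of which is either
\begin{enumerate}[a)]
\item a request for a classical vector within $\delta\norm x$ of $Wx$ or of $W^Tx$, for a given $x$, or
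\item an update as in Eq.~\eqref{eq:update}, for given vectors $g$ and $y$.
\end{enumerate}
A quantum algorithm with QRAM serves the whole sequence online, with high probability, in time
\[
\tO\big(n^{2.4}+T\,n^{3/2-c}\min\{1/\delta,\sqrt n\}\big).
\]
The matrix $W$ is exactly orthogonal throughout. The updates are classical and take amortized time $\tO(n^{1.4})$.
\end{theorem}

For $T\ge n$, the initialization is absorbed. A training step then costs $\tO(n^{3/2-c})$ per layer at constant precision, and $\tO(n^{2-c})$ at any inverse-polynomial precision. This requires no minibatching, no advance knowledge of the samples and no restriction to small learning rates.

\section{Conclusion and Outlook}

We have shown that a quantum computer with QRAM can train an exactly orthogonal layer polynomially faster than the quadratic time of the pyramidal circuit, with classical inputs and outputs at full working precision. For fixed weights, the exponent of the feedforward pass comes arbitrarily close to $3/2$ at full precision, and to the optimal value $1$ at constant precision.

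The gap between training and inference comes from the time needed to fill the tables. Tables that could be computed in nearly quadratic time would close most of it. We also leave open whether an exact product can be computed with an exponent below $3/2$.

\appendix
\section{Appendix}

\subsection{Preliminaries in Quantum Algorithms}\label{app:quantum}

\paragraph{Loading a vector \cite{KP}.}
Given a nonzero $v\in\R^N$, a binary tree of rotation angles can be computed classically in time $\tO(N)$. With quantum access to this tree, the state $\sum_iv_i\ket i/\norm v$ can be prepared within $\xi$ in time polylogarithmic in $N/\xi$.

\paragraph{Amplitude amplification \cite{BHMT}.}
Suppose that a unitary circuit prepares a state whose flagged component has norm $a>0$, which need not be known. An expected $O(1/a)$ runs of the circuit and its inverse, with as many reflections, produce the normalized flagged component. Stopping and restarting long attempts turns the expected time into a bound that holds with high probability, at a logarithmic cost.

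\subsection{Finite Precision in the Preprocessing}\label{app:precision}

Section \ref{sec:circuit} uses matrix sums and products, singular value decompositions, and the inverse of $I-\rho DZ$. That inverse has norm at most $1/(1-\rho)$, a constant. For a decomposition, we only need unitary and diagonal factors whose product is within $2^{-B}$ of the given matrix. These can be found in time polynomial in $N$ and $B$. No singular vector has to be close to a prescribed one.

Such errors change the estimates of Section \ref{sec:remove} and Lemma \ref{lem:tall} by $N^{O(1)}2^{-B}$. The same holds for rounding each matrix to $B$ bits and rescaling it to remain a contraction. Section \ref{sec:recursive} leaves room for this: it uses the constant $10$ in place of $9.5$, and its second stage only needs a coarse error below $1/2$.

That stage also needs the matrix $Y_t$ encoded by the rounded tables. We compute it from the matrices of the subcircuits by rules a) to d). These rules multiply errors by $O_\ell(1)$ at each level of the recursion, and hence by $N^{O(1)}$ in total. It follows that $B=O(\log(N/\xi))$ bits suffice throughout.

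\end{document}
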